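\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue,urlcolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\bar{\nabla}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}^n}
\newcommand{\Euc}{\mathbb{R}^{n+1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[The even Orlicz--Minkowski flow]{A short proof of subconvergence for the even Orlicz--Minkowski flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bryan, Ivaki and Scheuer that the even Orlicz--Minkowski flow exists for all time and subconverges smoothly. One application of Fatou's lemma replaces the four cases of their $C^0$-estimate. The mean curvature is then bounded directly, with no prior control of the Gauss curvature, and the opposite curvature bound follows in a few lines. The argument needs only one growth condition at zero, which is weaker than each of the four original hypotheses, and it applies to every smooth, strictly convex, origin-symmetric initial hypersurface.
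\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\geq 1$ and let $K\subset\Euc$ be a compact convex set with the origin $o$ in its interior. Such a set is determined by its support function
\[h(u)=\max_{x\in K}\langle x,u\rangle,\quad u\in\Sp.\]
We call a smooth boundary $\partial K$ strictly convex if its principal curvatures are positive. Their reciprocals, the principal radii, are then the eigenvalues of
\[r_{ij}=\n_i\n_jh+h\bar g_{ij},\]
where $\bar g$ is the round metric of $\Sp$ and $\n$ is its connection. We write $\sigma_1$ and $\sigma_n$ for the sum and the product of the principal radii, and $d\theta$ for the measure of $\bar g$.

In the smooth category, Minkowski's problem is to prescribe $\sigma_n$; see \cite{Sch14}. Lutwak's $L_p$ version \cite{Lut93} prescribes $h^{1-p}\sigma_n$, and the Orlicz version of Haberl--Lutwak--Yang--Zhang \cite{HLYZ10} allows a general function of $h$ in place of the power. Thus, given smooth functions $f:\Sp\to(0,\infty)$ and $\varphi:(0,\infty)\to(0,\infty)$, the \emph{regular} Orlicz--Minkowski problem is to find a smooth, strictly convex hypersurface and a constant $\gamma>0$ with
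\begin{equation}\label{OM}
f\varphi(h)\sigma_n=\gamma.
\end{equation}
In the \emph{even} problem, $f$ and $h$ are even. Bryan, Ivaki and Scheuer \cite{BIS21} solved it for a wide class of $\varphi$ by a non-homogeneous Gauss curvature flow. The purpose of this note is to simplify the proof of their main result, \cite[Thm.~2.1]{BIS21}.

\section{Results}
\subsection{The curvature flow}
Let $x_0:M^n\to\Euc$ parametrize a smooth, closed, strictly convex hypersurface $M_0$ enclosing the origin. The flow of \cite{BIS21} is
\begin{equation}\label{flow}
\partial_tx=f(\nu)\frac{\langle x,\nu\rangle\varphi(\langle x,\nu\rangle)}{\mathcal K}\nu-\zeta(t)x,\quad x(\cdot,0)=x_0.
\end{equation}
Here $M_t=x(M^n,t)$ has outer unit normal $\nu$ and Gauss curvature $\mathcal K$. In terms of the support function $h(\cdot,t)$ of $M_t$, the flow and its global term read
\begin{equation}\label{hflow}
\partial_th=fh\varphi(h)\sigma_n-\zeta h,\qquad
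\zeta=\frac{\int_{\Sp}h\sigma_n\,d\theta}{\int_{\Sp}\frac{h}{f\varphi(h)}\,d\theta}.
\end{equation}
Throughout, $\phi$ denotes the strictly increasing function
\[\phi(s)=\int_1^s\frac{d\tau}{\varphi(\tau)},\quad s>0.\]

\begin{theorem}\label{main}
Suppose
\begin{enumerate}
\item $f\in C^\infty(\Sp)$ is positive and even,
\item $\varphi\in C^\infty(0,\infty)$ is positive and
\begin{equation}\label{growth}
\lim_{s\to0^+}s^{n+1}\phi(s)=0.
\end{equation}
\end{enumerate}
Then for every $o$-symmetric $M_0$, the flow \eqref{flow} has a smooth, strictly convex, $o$-symmetric solution on $[0,\infty)$. Every sequence of times tending to infinity has a subsequence along which $M_t$ converges in $C^\infty$ to a smooth, strictly convex, $o$-symmetric solution of \eqref{OM}.
\end{theorem}

\begin{remark}\label{cases}~
\begin{enumerate}
\item Theorem \ref{main} contains \cite[Thm.~2.1]{BIS21}. In our notation, that theorem assumes one of the following in place of \eqref{growth}:
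\begin{enumerate}
\item $\phi(\infty)=\infty$ and $\phi(0^+)>-\infty$;
\item $\phi(\infty)=\infty$, and $\int_{\Sp}\phi(|\langle u,\theta\rangle|)f^{-1}d\theta$ is bounded below, uniformly in $u\in\Sp$;
\item $\phi(\infty)<\infty$, and $\phi(s)=O(s^q)$ as $s\to0^+$ for some $q\in(-n-1,0)$;
\item $\phi(\infty)<\infty$, $\phi(0^+)=-\infty$, the integral bound in (b) holds, and $M_0$ satisfies an additional integral inequality.
\end{enumerate}
Clearly (a) and (c) each imply \eqref{growth}. In the cases (b) and (d), the non-positive function $\phi(|\langle u,\cdot\rangle|)$ is integrable. For $0<s<1$, its absolute value is at least $|\phi(s)|$ on the band $\{|\langle u,\cdot\rangle|\leq s\}$, which has measure at least $c_ns$. Hence $s|\phi(s)|$ is bounded on $(0,1)$, and \eqref{growth} follows since $n\geq1$.
\item Thus the conditions at infinity and the restriction on $M_0$ in (d) can be dropped. For example, $1/\varphi(s)=1+s^{p-1}$ with $-n-1<p\leq-1$ satisfies \eqref{growth} but none of (a)--(d).
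\item Boundedness of $s^{n+1}\phi(s)$ near zero would not suffice. It holds for $\varphi(s)=s^{n+2}$, where the obstruction of Chou--Wang \cite{CW06} excludes solutions of \eqref{OM} for certain even $f$.
\end{enumerate}
\end{remark}

\subsection{Earlier proofs}
In \cite{BIS21}, the $C^0$-estimate is proved separately in each of the four cases, with (c) referred to \cite[Lem.~4.3]{BBC19}. Three curvature estimates follow: a lower bound on $\sigma_n$, an upper bound on $\sigma_n$, and a bound on the principal curvatures. The last is referred to \cite[Lem.~8]{BIS19}, which uses the first two and adapts the analysis of third-order terms by Guan--Ren--Wang \cite{GRW15}; Chen--Li \cite{CL21} is cited for an alternative. Ding--Li \cite[Thm.~1.2]{DL22} treat more general speeds, keeping a division into cases and the restriction on $M_0$. Recent capillary versions such as \cite{Gao26} also begin the curvature estimates with two-sided bounds on the Gauss curvature.

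We reverse the order and estimate the mean curvature $H$ first. Once the linearized operator is divided by the speed $F=fh\varphi(h)\sigma_n$, the speed enters this estimate only through the positive quantity $\zeta/F$, and a multiple of $|x|^2$ gives that quantity a favorable sign. So no estimate of $\sigma_n$ from below is needed. Since $H$ is a trace, a single Cauchy--Schwarz inequality handles all third-order terms. Finally, with $H$ under control, the upper bound on $\sigma_n$ involves no gradient terms.

Several ingredients are borrowed, although we prove all of them. The identities \eqref{Lh}--\eqref{LF} and Lemma \ref{mono} are from \cite{BIS21}. The volume product is used to bound the diameter in \cite{CW06,BBC19}. The auxiliary function of Lemma \ref{Hbound} is of Pogorelov type, and its closest relative is $\log\lambda_{\max}-A\log h+B|\n h|^2$, with which Li--Sheng--Wang \cite{LSW20} and Liu--Lu \cite{LL20} bound the largest radius along \emph{contracting} flows. The treatment of the logarithm of a trace is that of the Aubin--Yau second-order estimate; see \cite{Yau78}. The quotient in Lemma \ref{rbound} is a variant of the one in \cite[Lem.~3.5]{BIS21} and \cite{Iva19}, and the idea goes back to Tso \cite{Tso85}.

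Besides basic formulas for convex hypersurfaces, we quote only standard parabolic theory: short-time existence and the estimates of Evans--Krylov and Schauder.

\section{Flow hypersurfaces}
We work with \eqref{hflow} and use orthonormal frames $\{e_i\}$ on $\Sp$. Let $(r^{ij})$ be the inverse of $(r_{ij})$, let $\lambda_i$ be the principal radii, and let $\kappa_i=1/\lambda_i$. Put
\begin{gather*}
\Theta=fh\varphi(h),\quad F=\Theta\sigma_n,\quad \xi=\frac{\zeta}{F}>0,\quad H=\sum_i\kappa_i,\\
X=\n h+hu,\quad \rho=|X|,\quad \cL=\frac1F\partial_t-r^{ij}\n_i\n_j.
\end{gather*}
The map $X$ is the inverse Gauss map, and $\n_iX=r_{ij}e_j$. A solution of \eqref{hflow} with $h>0$ and $r>0$ yields a solution $x=X(u(\cdot,t),t)$ of \eqref{flow}: let $u(\cdot,0)$ be the Gauss map of $x_0$ and solve the ordinary differential equation $\partial_tu=-r^{ij}\n_jF\,e_i$, so that $\partial_tx=Fu-\zeta x$. Recall also that the volume $V$ of the body $K_t$ enclosed by $M_t$ satisfies
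\begin{equation}\label{vol}
(n+1)V=\int_{\Sp}h\sigma_n\,d\theta,\qquad V'=\int_{\Sp}\sigma_n\partial_th\,d\theta.
\end{equation}

These formulas hold for any variation of $h$. Hence the linearization of \eqref{hflow} has the form
\[\partial_t\psi=Fr^{ij}\n_i\n_j\psi+c_1\psi+h\int_{\Sp}c_2\psi\,d\theta\]
with functions $c_1,c_2$ involving at most two derivatives of $h$. The integral term is bounded by a multiple of $\sup|\psi(\cdot,t)|$, so the linear Schauder theory and the estimate $\sup|\psi(\cdot,t)|\leq e^{Ct}\sup|\psi(\cdot,0)|$ remain valid. The usual argument by the inverse function theorem (cf.\ \cite[Sec.~2.5]{Ger06}) therefore gives a unique smooth solution with $h>0$ and $r>0$ on a maximal interval $[0,T)$. By uniqueness it is even.

Constants below depend on $n,f,\varphi,M_0$, but not on $t$.

\subsection{Regularity estimates}
\begin{lemma}\label{evol}
Along \eqref{hflow}, in a frame diagonalizing $r_{ij}$ at the point considered,
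\begin{align}
\cL h&=hH-(n-1)-\xi h,\label{Lh}\\
\cL\frac{\rho^2}{2}&=-\sigma_1-\xi\rho^2+(n+1)h+\langle\n h,\n\log\Theta\rangle,\label{Lrho}\\
\frac{\cL F}{F}&=H-n\xi+\left(\frac1h+\frac{\varphi'(h)}{\varphi(h)}\right)(1-\xi h),\label{LF}\\
\cL\log H&\leq H+\xi-\frac1H\sum_k\kappa_k^2\,\n_k\n_k\log\Theta.\label{LH}
\end{align}
\end{lemma}

\begin{proof}
By the Ricci identities on $\Sp$, the tensor $r_{ijk}:=\n_kr_{ij}$ is totally symmetric and, without summation,
\begin{equation}\label{comm}
\n_k\n_kr_{ii}=\n_i\n_ir_{kk}+\lambda_i-\lambda_k.
\end{equation}

Equation \eqref{Lh} follows from $r^{ij}\n_i\n_jh=n-hH$. Next,
\[\partial_tX=\n F+Fu-\zeta X,\qquad \n_i\n_jX=r_{ijk}e_k-r_{ij}u.\]
Since $r^{ij}r_{ijk}=\n_k\log\sigma_n$, we get $\cL X=\n\log\Theta+(n+1)u-\xi X$. Inserting this in $\cL(\rho^2/2)=\langle X,\cL X\rangle-r^{ij}\langle\n_iX,\n_jX\rangle$ gives \eqref{Lrho}. Moreover,
\begin{equation}\label{dtr}
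\partial_tr_{ij}=\n_i\n_jF+F\bar g_{ij}-\zeta r_{ij},
\end{equation}
and \eqref{LF} follows from $\partial_t\log F=r^{ij}\partial_tr_{ij}+\partial_t\log\Theta$.

For \eqref{LH}, fix $k$. Differentiating $\log F$ twice, we find
\begin{align*}
\frac{\n_k\n_kF}{F}&\geq\n_k\n_k\log F\\
&=\n_k\n_k\log\Theta+\sum_i\kappa_i\n_k\n_kr_{ii}-\sum_{i,j}\kappa_i\kappa_jr_{ijk}^2.
\end{align*}
Together with \eqref{comm} and \eqref{dtr}, this yields
\begin{equation}\label{Lr}
\cL r_{kk}\geq n+1-(H+\xi)\lambda_k+\n_k\n_k\log\Theta-\sum_{i,j}\kappa_i\kappa_jr_{ijk}^2.
\end{equation}
Let $Q=\sum_{i,j,k}\kappa_i\kappa_j\kappa_k^2r_{ijk}^2$. We differentiate $H=\operatorname{tr}(r^{-1})$ and use \eqref{Lr}, discarding the term $n+1$:
\[\cL H=-\sum_k\kappa_k^2\cL r_{kk}-2Q\leq(H+\xi)H-\sum_k\kappa_k^2\,\n_k\n_k\log\Theta-Q.\]
By the Cauchy--Schwarz inequality,
\[\sum_i\kappa_i(\n_iH)^2=\sum_i\kappa_i\Big(\sum_k\kappa_k^2r_{ikk}\Big)^2\leq H\sum_{i,k}\kappa_i\kappa_k^3r_{ikk}^2\leq HQ,\]
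because the last sum consists of the terms of $Q$ with $j=k$. Now \eqref{LH} follows from $\cL\log H=H^{-1}\cL H+H^{-2}\sum_i\kappa_i(\n_iH)^2$.
\end{proof}

Define
\[\cE(t)=\int_{\Sp}\frac{\phi(h(\cdot,t))}{f}\,d\theta.\]

\begin{lemma}\label{mono}
Along \eqref{hflow}, $\cE$ is constant and
\[V'=\int_{\Sp}\frac{(\partial_th)^2}{\Theta}\,d\theta\geq0.\]
\end{lemma}

\begin{proof}
The definition of $\zeta$ gives $\cE'=\int_{\Sp}\frac{\partial_th}{f\varphi(h)}d\theta=0$. Hence, by \eqref{vol},
\[V'=V'-\zeta\cE'=\int_{\Sp}\Big(\sigma_n-\frac{\zeta}{f\varphi(h)}\Big)\partial_th\,d\theta,\]
and the bracket equals $\partial_th/\Theta$.
\end{proof}

\begin{lemma}\label{C0}
There are positive constants $a,b,C$ such that on $[0,T)$,
\[a\leq h\leq\rho\leq b,\qquad C^{-1}\leq\zeta\leq C.\]
\end{lemma}

\begin{proof}
An $o$-symmetric convex body $K$ and its polar body $K^\circ$ satisfy $V(K)V(K^\circ)\leq4^{n+1}$. We recall the classical argument. Choose $n+1$ points of $K$ with maximal determinant. The volume product is linearly invariant, so we may assume that these points form the standard basis. Then $K\subset[-1,1]^{n+1}$ by maximality, and $K^\circ\subset[-1,1]^{n+1}$ because $K$ contains the basis vectors and their negatives. Since $V$ is non-decreasing, it follows that
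\begin{equation}\label{polar}
\int_{\Sp}\frac{h^{-n-1}}{f}\,d\theta\leq\frac{(n+1)V(K_t^\circ)}{\min f}\leq\frac{(n+1)4^{n+1}}{V(K_0)\min f}=:C_0.
\end{equation}

Suppose there are points $x_j\in K_{t_j}$ with $|x_j|\to\infty$. We may assume that $x_j/|x_j|$ converges. By symmetry $h_j(u):=h(u,t_j)\geq|\langle x_j,u\rangle|$, so $h_j\to\infty$ almost everywhere. Fix $m>\max h(\cdot,0)$. For every $\ep>0$, the function $\phi(s)+\ep s^{-n-1}$ is bounded below on $(0,\infty)$, by \eqref{growth}. Thus Fatou's lemma, Lemma \ref{mono} and \eqref{polar} give
\[\int_{\Sp}\frac{\phi(m)}{f}\,d\theta\leq\liminf_{j\to\infty}\int_{\Sp}\frac{\phi(h_j)+\ep h_j^{-n-1}}{f}\,d\theta\leq\cE(0)+\ep C_0.\]
The left-hand side is strictly larger than $\cE(0)$, which is a contradiction for small $\ep$. Hence $\rho\leq b$ for some $b$.

Now $K_t$ lies in a box with one side of length $2\min h(\cdot,t)$ and $n$ sides of length $2b$. As $V(K_t)\geq V(K_0)$, we obtain $h\geq a>0$. The bounds on $\zeta$ follow, since its numerator is $(n+1)V$.
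\end{proof}

In particular $|\n h|\leq b$. Since $\log\Theta$ is the sum of $\log f$ and a smooth function of $h$, and $\n_k\n_kh=\lambda_k-h$, we have
\begin{equation}\label{Theta}
|\log\Theta|+|\n\log\Theta|\leq C,\qquad|\n_k\n_k\log\Theta|\leq C(1+\lambda_k).
\end{equation}
Therefore \eqref{LH} and \eqref{Lrho} imply, for some constant $C_1>0$,
\begin{equation}\label{two}
\cL\log H\leq C_1(H+1)+\xi,\qquad\cL\frac{\rho^2}{2}\leq C_1-\sigma_1-a^2\xi.
\end{equation}
In the next two proofs, maxima are taken over $\Sp\times[0,T']$ for an arbitrary $T'<T$. At a maximum point of a function $\chi$ with $t>0$, we have $\n\chi=0$ and $\cL\chi\geq0$.

\begin{lemma}\label{Hbound}
The mean curvature is uniformly bounded above.
\end{lemma}

\begin{proof}
Consider
\[\chi=\log H-Ah+B\frac{\rho^2}{2},\qquad A=\frac{C_1+1}{a},\quad B=\frac{1+Ab}{a^2}.\]
By \eqref{Lh} and \eqref{two}, with $C_2=C_1+(n-1)A+C_1B$,
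\[\cL\chi\leq(C_1-Aa)H+(1+Ab-Ba^2)\xi+C_2=C_2-H.\]
So at a maximum point of $\chi$, either $t=0$ or $H\leq C_2$. Since $\chi-\log H$ is bounded, the claim follows.
\end{proof}

\begin{lemma}\label{rbound}
The principal radii satisfy $C^{-1}\leq\lambda_i\leq C$.
\end{lemma}

\begin{proof}
We have $H^{-1}\leq\lambda_i\leq H^{n-1}\sigma_n$, so it remains to bound $F$ from above. Since $\xi\leq\zeta H^n/\Theta\leq C$, equation \eqref{LF} gives $\cL F\leq CF$. Let
\[\chi=\frac Fw,\qquad w=b^2-\frac{\rho^2}{2}\in\Big[\frac{b^2}{2},b^2\Big].\]
At a maximum point of $\chi$ with $t>0$, by \eqref{two},
\[Cw\chi\geq\cL F=w\cL\chi+\chi\cL w\geq\chi(\sigma_1-C_1).\]
Thus $\sigma_1\leq C_1+Cb^2$ at this point. As $\sigma_n\leq\sigma_1^n$, the maximum of $\chi$ is bounded, and so is $F$.
\end{proof}

\begin{remark}
Lemmas \ref{Hbound} and \ref{rbound} use only $a\leq h\leq b$ and $0\leq\zeta\leq C$. They need neither the symmetry nor the formula for $\zeta$, so they also supply the curvature estimates for the other Gauss curvature flows in \cite{BIS21}.
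\end{remark}

\subsection{Convergence}
We use the Evans--Krylov theorem in the following form; see \cite[Sec.~5.5]{Kry87} and \cite[Ch.~XIV]{Lie96}. Let $v$ be a smooth solution of
\[\partial_tv=G(D^2v,Dv,v,y,t)\]
in a parabolic cylinder, with $v$ and $Dv$ bounded and $D^2v$ in a compact convex set of matrices. On this range, let $G$ be concave and uniformly elliptic in $D^2v$, with bounded derivatives up to first order in $t$ and up to second order in the other variables. Then, on smaller cylinders with the same final time, $v$ is bounded in $C^{2+\alpha,1+\alpha/2}$, where $\alpha\in(0,1)$ and the bound depend only on these data and the sizes of the cylinders.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{C0} and \ref{rbound}, $\partial_th$ is bounded. By \eqref{vol}, so is $\zeta'$.

To obtain a concave equation, we write the hypersurfaces as graphs. In any orthonormal coordinates of $\Euc$, the lower part of $M_t$ over the disk $\{|y|\leq a/2\}\subset\mathbb R^n$ is the graph of a convex function $v(\cdot,t)$. Our estimates give $|v|+|Dv|\leq C$ and $C^{-1}I\leq D^2v\leq CI$. With $W=\sqrt{1+|Dv|^2}$, we have
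\begin{equation}\label{graph}
\nu=\frac{(Dv,-1)}{W},\quad h(\nu)=\frac{\langle y,Dv\rangle-v}{W},\quad\mathcal K=\frac{\det D^2v}{W^{n+2}}.
\end{equation}
Thus $\Theta$ is a smooth positive function of $(y,v,Dv)$, and \eqref{flow} becomes
\[\partial_tv=-\frac{\Theta W^{n+3}}{\det D^2v}+\zeta(t)\big(\langle y,Dv\rangle-v\big).\]
The function $1/\det=\exp(-\log\det)$ is convex on positive definite matrices, so the Evans--Krylov theorem applies. Differentiation in $y$ does not affect $\zeta$, and the interior Schauder estimates \cite[Ch.~IV]{Lie96} then bound all $y$-derivatives of $v$ at $y=0$, uniformly for $\min\{1,T/2\}\leq t<T$. Every point of $M_t$ corresponds to $y=0$ in suitable coordinates, and the differential of $y\mapsto\nu$ has a uniformly bounded inverse. Hence, by \eqref{graph},
\begin{equation}\label{Ck}
\sup_{0\leq t<T}\|h(\cdot,t)\|_{C^k(\Sp)}<\infty\quad\text{for every }k.
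\end{equation}

By \eqref{hflow}, the same bounds hold for $\partial_th$. If $T$ were finite, $h(\cdot,t)$ would converge smoothly as $t\to T$ to a function with $h\geq a$ and $r\geq C^{-1}\bar g$, and the flow could be continued. So $T=\infty$.

Differentiating \eqref{hflow} in time shows that $\partial_t^2h$ is bounded. By Lemma \ref{mono}, $V'$ is therefore non-negative and Lipschitz on $[0,\infty)$. It is integrable because $V$ is bounded. Hence $V'\to0$, that is,
\[\partial_th=h\big(f\varphi(h)\sigma_n-\zeta\big)\to0\quad\text{in }L^2(\Sp)\text{ as }t\to\infty.\]
Given $t_j\to\infty$, by \eqref{Ck} and Lemma \ref{C0} we may pass to a subsequence along which $h(\cdot,t_j)$ converges in $C^\infty$ and $\zeta(t_j)\to\gamma>0$. The embeddings $X(\cdot,t_j)$ then converge in $C^\infty$ as well. The limiting support function is even, satisfies $h\geq a$ and $r\geq C^{-1}\bar g$, and solves \eqref{OM}.
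\end{proof}

\end{document}
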